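# Euler-like vector fields without a filtration, and tubular neighbourhoods of quasi-homogeneous singular spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haj Saeedi Sadegh and Higson identified tubular neighbourhoods of a filtered submanifold with Euler-like vector fields. We extend this bijection to all vector fields with positive integer normal eigenvalues, with no filtration given in advance. We use the extension to prove a tubular neighbourhood theorem for singular spaces. Suppose a closed set is invariant, near each of its points, under some weighted dilation in some chart. Then it is canonically stratified, and its strata have commuting weighted tubular neighbourhoods whose dilations preserve the set. The converse also holds. No compatibility between the local weights is assumed.

## 1. Introduction

Manifolds are smooth, Hausdorff and second countable. Submanifolds are embedded, and $n=\dim V$.

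### 1.1 Known results

A *weighting* $W$ along a submanifold $M\subset V$ is a filtration $C^\infty_V=I_0\supset I_1\supset\cdots$, defined near $M$, of the following local form. There are coordinates $(y,x)$ with $M=\{x=0\}$ and positive integers $w_a$ such that $I_q$ is generated by the monomials $x^\alpha$ with $w\cdot\alpha\ge q$.

The *weighted normal bundle* $\nu_W\to M$ is the character spectrum of $\bigoplus I_q/I_{q+1}$ [HH, LM1]. Each $f\in I_q$ defines a function $f^{[q]}$ on it. The functions $y_i^{[0]},x_a^{[w_a]}$ are bundle coordinates, and the Euler field $\mathcal E$ is given by $\mathcal Ef^{[q]}=qf^{[q]}$.

A *tubular neighbourhood embedding* is a diffeomorphism $\psi$ between neighbourhoods of $M$ in $\nu_W$ and in $V$ that identifies the weightings and induces the identity on the associated graded algebras. (This is the normalisation of [LM1]. A first-order normalisation does not give uniqueness: consider $(x_1,x_2)\mapsto(x_1,x_2+x_1^2)$ with weights $1,2$.) A vector field $E$ is *Euler-like* for a filtration if $(E-q)I_q\subset I_{q+1}$ for all $q\ge0$.

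**One submanifold.** The map $\psi\mapsto\psi_*\mathcal E$ is a bijection from germs of tubular neighbourhood embeddings to germs of Euler-like fields. This is due to:

- Bursztyn, Lima and Meinrenken [BLM], when all weights are 1;
- Haj Saeedi Sadegh and Higson [HH, §10], for filtered submanifolds of filtered manifolds;
- Loizides and Meinrenken [LM1] (see also [Me]), for arbitrary weightings. These include the weightings arising from singular Lie filtrations [LM2].

Qiu [Q] extends the linearisation at a point to weighted non-resonant fields. In all these results the weighting is part of the data.

**Singular spaces.** Zimhony [Z] used Euler-like fields to construct commuting tubular neighbourhoods and smooth weak deformation retractions for stratified sets that are smoothly locally trivial with *conical* fibres. Thus all weights are 1. As he notes, this excludes even the plane curve $y(y-x^2)=0$. Stratified spaces with quasi-homogeneous fibres occur as symplectic quotients [Z] and are studied in [R]. For singular foliations, [LR, Theorem 1.32] assumes an Euler-like symmetry along the whole leaf.

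The patching argument of [BLM, HH, Z] fails for quasi-homogeneous sets, because different charts give different weightings. This happens even when the weights agree. For example, the planes $xy(x-y)=0$ and the curve $\{x=0,\ z^2=y^3\}$ are homogeneous for the weights $(2,2,3)$, but their common symmetry $z\mapsto z+x$ does not preserve the weighting. Moreover, an average of Euler-like fields for different weightings can be a saddle: average $\left(\begin{smallmatrix}1&10\\0&2\end{smallmatrix}\right)$ with its transpose.

### 1.2 New results

Call a vector field $Z$ *spectrally Euler* along $M$ if it vanishes on $M$ and all eigenvalues of $df\mapsto d(Zf)$ on each conormal space are positive integers. A *nilpotent field* on $\nu_W$ is a vertical vector field that commutes with $\mathcal E$ and acts nilpotently on the conormal bundle of the zero section.

**Theorem A.** *Let $M\subset V$ be any submanifold, with vanishing ideal $\mathcal I$.*

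1. *The map $(W,\psi,N)\mapsto\psi_*(\mathcal E+N)$ is a bijection onto the germs of spectrally Euler fields along $M$. Here $W$ is a weighting along $M$, $\psi$ is a germ of tubular neighbourhood embedding of $\nu_W$, and $N$ is a nilpotent field.*
2. *Let $C^\infty_V=I'_0\supset I'_1=\mathcal I\supset I'_2\supset\cdots$ be any filtration by ideals such that, locally, each power of $\mathcal I$ contains some $I'_q$. A vector field is Euler-like for $I'_\bullet$ if and only if it is spectrally Euler with $N=0$ and $W=I'_\bullet$.*

Fixing $W$ and taking $N=0$ gives the bijections of [BLM, HH, LM1]. Locally, part 1 is a parametrised form of the classical Poincaré–Dulac–Sternberg normal form at a source. What we need is its canonical, global form. We call $Z_s=\psi_*\mathcal E$ the *semisimple part* of $Z$. Fields with $Z=Z_s$, that is, fields locally of the form $\sum w_ax_a\partial_{x_a}$, are called *weighted Euler fields*.

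Our main results concern singular spaces. A *symmetry sheaf* is a sheaf $\mathfrak F$ of $C^\infty$-modules of vector fields on $V$ such that each $\mathfrak F(U)$ is closed in the $C^\infty$ topology and $\mathfrak F$ is preserved by the local flows of its sections. Its *orbits* are the classes of points joined by compositions of such flows.

The basic example is the sheaf of fields whose local flows preserve each member of a given family of closed subsets of $V$. By Bony's theorem [Bon, Théorème 2.1], a flow preserves a closed set exactly when, in a chart, the field is orthogonal to all exterior normals of the set. This condition is closed and pointwise linear, so these fields form a symmetry sheaf.

We say that $\mathfrak F$ is *quasi-homogeneous at $p$* if it contains $\sum_{a=1}^nw_au_a\partial_{u_a}$ for some coordinates $u$ centred at $p$ and some positive integers $w_a$. For a closed set $X$, this says that $X$ is locally invariant under the weighted dilations of some chart centred at $p$. It is automatic at points outside $X$.

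**Theorem B.** *For an orbit $S$ of a symmetry sheaf $\mathfrak F$, the following are equivalent.*

1. *$\mathfrak F$ is quasi-homogeneous at one point of $S$.*
2. *$S$ is a submanifold, and there are a weighting along all of $S$ and a tubular neighbourhood embedding $\psi$ with $\psi_*\mathcal E\in\mathfrak F$.*

Let $M$ be a closed submanifold of an open set $\Omega\subset V$. A *tube* $(T,E,\rho)$ around $M$ in $\Omega$ consists of:

- an open set $T$ with $M\subset T\subset\Omega$;
- a field $E\in\mathfrak F(T)$ that is a weighted Euler field along $M$;
- a continuous function $\rho:T\to[0,1)$ with zero set $M$, which locally has a smooth positive integer power and satisfies $E\rho=\rho$ off $M$.

We require two conditions.

**(T1)** The $E$-trajectory of each $v\in T\setminus M$ is defined for $-\infty<t<-\log\rho(v)$, and converges to a point $\pi(v)\in M$ as $t\to-\infty$.

**(T2)** For every $r<1$, the set $\{\rho\le r\}$ is closed in $\Omega$.

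By (T1), the flow of $E$ extends the germ $\psi$ to a diffeomorphism from a disc bundle in $\nu_W$ onto $T$. In particular, the bundle projection $\pi$ and the dilations $\kappa:[0,1]\times T\to T$, with $\kappa_0=\pi$, are smooth.

Let $V_d$ be the union of the orbits of dimension $d$, and put $\Omega_d=\bigcup_{c\ge d}V_c$.

**Theorem C.** *A symmetry sheaf $\mathfrak F$ is quasi-homogeneous at every point if and only if both of the following hold.*

1. *The orbits form a locally finite stratification of $V$, and each $V_d$ is a closed submanifold of the open set $\Omega_d$.*
2. *There are tubes $(T_d,E_d,\rho_d)$ around $V_d$ in $\Omega_d$ such that on $T_c\cap T_d$, for $c<d$,*
$$[E_c,E_d]=0,\qquad d\pi_c(E_d)=0,\qquad E_d\rho_c=0,\qquad E_c\rho_d=0.\tag{$*$}$$

*The tubes can be chosen invariant under a given compact Lie group acting on $V$ and preserving $\mathfrak F$. Along every orbit that has a quasi-homogeneous chart with all weights 1, the tubes constructed have all weights 1.*

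The relations $(*)$ are those of Zimhony's commutative control data, which strengthen Mather's [Mat]. For closed stratified sets with conical fibres, applying Theorem C to the closures of the strata recovers such data. Theorem C allows arbitrary weights, and it assumes neither a stratification nor local triviality. The weights of the tubes we construct are determined by $\mathfrak F$, and may differ from those of the given charts.

**Corollary D.** *Let $X\subset V$ be closed and quasi-homogeneous at each of its points. There are an open set $U\supset X$ and a smooth map $H:[0,1]\times U\to U$ with*
$$H_0=\mathrm{id},\qquad H_t(X)\subset X,\qquad H_1(U)\subset X.$$
*If a compact Lie group acts on $V$ preserving $X$, then $H$ can be chosen equivariant.*

The conical case is in [Z]. The corollary applies, for instance, to every locally quasi-homogeneous divisor in a complex manifold.

The idea of the proofs is to patch inside a canonical affine space of spectrally Euler fields, and only afterwards pass to the semisimple part, which produces the weighting. The use of Jordan decomposition to produce quasi-homogeneity goes back to Saito [S].

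## 2. Proof of Theorem A

Let $Z$ be spectrally Euler, with flow $\varphi_t$, and fix $m\in M$. For $q\ge0$, let $\mathcal P_q$ be the space of germs at $m$ killed by some power of $Z-q$. The Leibniz rule gives $\mathcal P_p\mathcal P_q\subset\mathcal P_{p+q}$.

**Step 1: estimates.** Take a coordinate box $U$ about $m$, with $M=\{x=0\}$. Since the normal eigenvalues are positive, there are a Euclidean norm and $\gamma>0$ with $Z|x|^2\ge2\gamma|x|^2$ near $m$. Also $|Z|\le C|x|$ near $m$.

Hence, however small $U$ is, $m$ has a neighbourhood $U'$ whose backward trajectories stay in a compact subset of $U$. They converge to points of $M$, uniformly at the rate $O(e^{-\gamma t})$. By Gronwall's inequality, the derivatives of order at most $j$ of $\varphi_{-t}$ and of $(d\varphi_{-t})^{-1}$ are $O(e^{C_jt})$ on $U'$.

**Step 2: generalised eigenfunctions.** Put $A_k=C^\infty(U)/\mathcal I^k$. The quotient $\mathcal I^k/\mathcal I^{k+1}$ is the space of sections of the $k$th symmetric power of the conormal bundle. The field $Z$ acts on it as a bundle endomorphism with constant integer eigenvalues $\ge k$, and as zero if $k=0$.

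By Cayley–Hamilton, $A_k$ is therefore a finite direct sum of generalised eigenspaces $A_{k,q}$, with $q\in\mathbb Z_{\ge0}$. The map $A_{k+1,q}\to A_{k,q}$ is onto, and it is bijective for $k>q$.

We claim that every element of $A_{k,q}$ is represented near $m$ by an element of $\mathcal P_q$. Lift it compatibly to all $A_{k',q}$ with $k'\ge k$. A single power $(Z-q)^\ell$ kills all the lifts, and we can take $\ell=1$ if $q=0$. By Borel's lemma there is a representative $f$ such that $g=(Z-q)^\ell f$ is flat along $M$. By Step 1,
$$u=\int_0^\infty\frac{t^{\ell-1}}{(\ell-1)!}\,e^{qt}\,g\circ\varphi_{-t}\,dt$$
converges with all derivatives on $U'$ and is flat along $M$. The operator $Z-q$ acts on $e^{qt}g\circ\varphi_{-t}$ as $-\partial_t$, so integration by parts gives $(Z-q)^\ell u=g$. Thus $f-u$ is the required representative.

**Step 3: coordinates.** Apply Step 2 to $A_1$ and to $\mathcal I/\mathcal I^2=\bigoplus_{q\ge1}A_{2,q}$. We obtain new coordinates $(y,x)$ with $M=\{x=0\}$, $Zy_i=0$ and $x_a\in\mathcal P_{w_a}$, where $w_a\ge1$. We claim that
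$$\mathcal P_q=\Big\{\sum_{w\cdot\alpha=q}h_\alpha(y)x^\alpha\Big\}.\tag{1}$$

The inclusion $\supset$ follows from the Leibniz rule. Conversely, let $f\in\mathcal P_q$ and choose $k>q/\gamma$. By Taylor's theorem, $f\equiv\sum_jf_j$ modulo $\mathcal I^k$, with $f_j$ weighted homogeneous of degree $j$. Generalised eigenspaces are independent, so $f-f_q\in\mathcal I^k$. For $v$ near $m$, the function $e^{qt}(f-f_q)(\varphi_{-t}v)$ is a polynomial in $t$ that tends to zero as $t\to\infty$. Hence $f=f_q$.

**Step 4: the bijection.** Let $I_q$ be the ideal generated by the $\mathcal P_j$ with $j\ge q$. Define $\psi$ by $\psi^*f=f^{[q]}$ for $f\in\mathcal P_q$. By (1), the $I_q$ form a weighting $W$, and $\psi$ is the identity in the coordinates of Step 3.

These definitions involve no choices, and the same coordinates serve at nearby points of $M$. So the local germs glue to a weighting and a germ of tubular neighbourhood embedding along $M$. The field $Z_s=\psi_*\mathcal E$ acts on $\mathcal P_q$ as multiplication by $q$. The difference $Z-Z_s$ kills $y$, and it preserves each $\mathcal P_q$ and is nilpotent there. Hence its pullback extends by homogeneity to a nilpotent field $N$ on $\nu_W$.

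Conversely, given $(W,\psi,N)$, the field $\psi_*(\mathcal E+N)$ is spectrally Euler. The field $N$ is nilpotent on each $\mathcal I^k/\mathcal I^{k+1}$, and hence on the homogeneous polynomials of each degree. So bundle coordinates, transported by $\psi$, are coordinates as in Step 3. The construction therefore returns $(W,\psi,N)$. This proves part 1.

**Step 5: part 2.** The "if" direction is clear. Suppose $Z$ is Euler-like for $I'_\bullet$. Then $Z$ vanishes on $M$, and $\prod_{q=1}^r(Z-q)$ maps $\mathcal I$ into $\mathcal I^2$ for large $r$. So $Z$ is spectrally Euler.

If $f\in\mathcal P_q\cap I'_j$ with $j\ne q$, then $0=(Z-q)^\ell f\equiv(j-q)^\ell f$ modulo $I'_{j+1}$, so $f\in I'_{j+1}$. Hence $\mathcal P_q\subset I'_q$. Also, an element of $\mathcal P_q\cap I'_{q+1}$ lies in every power of $\mathcal I$, so it is zero by (1).

The ring of germs is $\mathcal P_0\oplus\dots\oplus\mathcal P_{q-1}\oplus I_q$, so these two facts give $I'_q=I_q$. Finally, $(Z-q)\mathcal P_q\subset\mathcal P_q\cap I'_{q+1}=0$, so $N=0$. ∎

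**Lemma 1.** *The map $Z\mapsto Z_s$ commutes with diffeomorphisms. For germs at $m\in M$, with maximal ideal $\mathfrak m$:*

1. *$Zf=0$ implies $Z_sf=0$, and $[Y,Z]=0$ implies $[Y,Z_s]=0$;*
2. *on each $\mathfrak m/\mathfrak m^{k+1}$, the operator $Z_s$ is the semisimple part of the operator $Z$.*

*Proof.* Naturality is clear from the construction. If $Zf=0$, then $f\in\mathcal P_0$. If $[Y,Z]=0$, then $Y$ preserves every $\mathcal P_q$. This proves 1. For 2, the field $Z_s$ is diagonal on monomials, while $Z-Z_s$ commutes with it and has nilpotent linear part. ∎

## 3. Admissible fields and the proof of Theorem B

Let $\mathfrak F$ be a symmetry sheaf, and put $F_p=\{Y(p):Y\in\mathfrak F_p\}$. Differentiating flows and using closedness shows that $\mathfrak F$ is closed under brackets. We use two standard theorems.

- **Stefan–Sussmann** [Su]. The orbits are immersed submanifolds with tangent spaces $F_p$.
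- **Whitney's spectral theorem** [Mal, Chapter II]. A vector field lies in a closed $C^\infty$-module of vector fields if each of its finite jets, at each point, is the jet of an element of the module.

Let $\mathfrak F_p^0$ be the Lie algebra of germs in $\mathfrak F_p$ that vanish at $p$. It acts by $df\mapsto d(Yf)$ on the annihilator $C_p\subset T_p^*V$ of $F_p$. Denote this representation by
$$\lambda_p:\mathfrak F_p^0\to\mathfrak{gl}(C_p).$$
Note that $\lambda_p(hY)=0$ whenever $Y\in\mathfrak F_p$ and $h(p)=0$.

**Lemma 2.** *Let $Y_t$ be a smooth family of local sections of $\mathfrak F$, with $t$ in an open subset of $\mathbb R^l$. Let $\sigma$ be a smooth map into that subset. Then $Y_\sigma:v\mapsto Y_{\sigma(v)}(v)$ is a section of $\mathfrak F$. If it vanishes at $p$, then $\lambda_p(Y_\sigma)=\lambda_p(Y_{\sigma(p)})$.*

*Proof.* The $t$-derivatives of $Y_t$ lie in $\mathfrak F$ by closedness. At any point $p$, the field $Y_\sigma$ has the same $j$-jet as
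$$\sum_{|\alpha|\le j}\frac{(\sigma-\sigma(p))^\alpha}{\alpha!}\,\partial_t^\alpha Y_t\big|_{t=\sigma(p)}\in\mathfrak F_p.$$
Whitney's theorem gives the first claim, and the case $j=1$ gives the second. ∎

A symmetry sheaf need not contain the semisimple parts of its sections. Call $Y\in\mathfrak F^0_p$ *split* if, for every $k$, the semisimple part of its action on $\mathfrak m_p/\mathfrak m_p^{k+1}$ is the action of some element of $\mathfrak F^0_p$. A weighted Euler field in $\mathfrak F$, along any submanifold through $p$, is split.

**Lemma 3.** *The split germs form a Lie subalgebra of $\mathfrak F^0_p$ that contains $\ker\lambda_p$.*

*Proof.* Fix $k$. Let $\mathfrak g$ be the complexified image of $\mathfrak F^0_p$ in the endomorphisms of $\mathfrak m_p/\mathfrak m_p^{k+1}$. Let $G$ be the smallest connected algebraic group whose Lie algebra contains $\mathfrak g$. By Chevalley's theorem, its derived group $G'$ has Lie algebra $[\mathfrak g,\mathfrak g]$ [Bor, 7.8–7.9].

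The differential of $G\to G/G'$ preserves Jordan decompositions [Bor, 4.4], and taking semisimple parts is linear on a commutative Lie algebra of matrices. Hence $A\mapsto A_s\bmod[\mathfrak g,\mathfrak g]$ is linear on $\mathfrak g$ and vanishes on $[\mathfrak g,\mathfrak g]$. So $\{A\in\mathfrak g:A_s\in\mathfrak g\}$ is a subspace containing $[\mathfrak g,\mathfrak g]$. Semisimple parts of real operators are real, so the split germs form a Lie subalgebra.

Now let $Y\in\mathfrak F_p$ and $\xi\in T_p^*V$ satisfy $\xi(Y(p))=1$. There are coordinates centred at $p$ with $Y=\partial_{u_1}$ and $du_1|_p=\xi$. The field $u_1\partial_{u_1}\in\mathfrak F^0_p$ is diagonal on monomials, so it is split. The linear parts $\xi\otimes Y(p)$ of these fields span $\operatorname{Hom}(T_pV,F_p)$.

Every element of $\ker\lambda_p$ has linear part in $\operatorname{Hom}(T_pV,F_p)$. It is therefore a linear combination of these fields plus a germ with zero linear part. The latter is nilpotent on jets, and hence split. ∎

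**Lemma 4.** *Let $Z\in\mathfrak F$ be spectrally Euler along a submanifold $M$ and split at every point of $M$. Then $Z_s\in\mathfrak F$ near $M$.*

*Proof.* Take $U'\subset U$ as in Step 1 of §2, with $[Z,Z_s]=0$ on $U$. Let $v\in U'$, and put $p=\lim_{t\to\infty}\varphi_{-t}v\in M$. Fix $j$. By Lemma 1, for each $k>j$ there is $Y\in\mathfrak F_p$ with the same $k$-jet at $p$ as $Z_s$.

For large $t$, the field $\varphi_{-t}^*Y$ is a section of $\mathfrak F$ near $v$. By Step 1, the $j$-jet at $v$ of
$$\varphi_{-t}^*Y-Z_s=\varphi_{-t}^*(Y-Z_s)$$
is $O(e^{(C'_j-\gamma(k-j))t})$, with $C'_j$ independent of $k$. For large $k$, this tends to zero as $t\to\infty$.

The $j$-jets at $v$ of sections of $\mathfrak F$ form a finite-dimensional vector space, which therefore contains the $j$-jet of $Z_s$. Now apply Whitney's theorem. ∎

The next lemma selects the weights canonically.

**Lemma 5.** *Let $C$ be a finite-dimensional real vector space. Let $\mathfrak s\subset\mathfrak{gl}(C)$ be a Lie algebra containing an element whose eigenvalues are all positive integers. There is a nonempty affine subspace $\mathfrak a(\mathfrak s)\subset\mathfrak s$, natural under isomorphisms of pairs $(C,\mathfrak s)$, such that:*

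1. *all eigenvalues of its elements are positive integers, and they all equal 1 if $\mathrm{id}\in\mathfrak s$;*
2. *if $A\in\mathfrak a(\mathfrak s)$ and $A_s\in\mathfrak s$, then $A_s\in\mathfrak a(\mathfrak s)$.*

*Proof.* Let $L_1,\dots,L_l$ be the composition factors of $C\otimes\mathbb C$. Call $\mu\in\mathbb Z_{>0}^l$ *realisable* if some element of $\mathfrak s$ acts on each $L_i$ as the scalar $\mu_i$.

Realisable vectors exist. Indeed, let $A$ be the given element and take a Levi decomposition of $\mathfrak s$. The radical acts by scalars on each $L_i$, by Lie's theorem, and the Levi factor acts with trace zero. So the radical component of $A$ acts on $L_i$ as the positive rational number $\operatorname{tr}(A|L_i)/\dim L_i$. Clearing denominators gives a realisable vector.

Only finitely many realisable vectors minimise $\sum_i\mu_i\dim L_i$. Their sum $\mu^*$ is again realisable. Let $\mathfrak a(\mathfrak s)$ be the set of elements acting on each $L_i$ as $\mu_i^*$. Naturality follows from the Jordan–Hölder theorem. Property 1 is immediate. Property 2 holds because Jordan decomposition passes to subquotients. ∎

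Let $\mathfrak s_p$ be the image under $\lambda_p$ of the split germs. By Lemma 3, a germ $Y\in\mathfrak F^0_p$ is split if and only if $\lambda_p(Y)\in\mathfrak s_p$.

If $\mathfrak F$ is quasi-homogeneous at $p$, then Lemma 5 applies to $\mathfrak s_p$, and we put $\mathfrak a_p=\mathfrak a(\mathfrak s_p)$. A local diffeomorphism $\Phi$ preserving $\mathfrak F$ preserves quasi-homogeneity and carries $\mathfrak a_p$ to $\mathfrak a_{\Phi(p)}$. In particular, quasi-homogeneity at one point of an orbit implies it at all points of that orbit.

Let $M$ be a submanifold such that, at each $p\in M$, we have $T_pM=F_p$ and $\mathfrak F$ is quasi-homogeneous. Call a section $Z$ of $\mathfrak F$ *admissible* along $M$ if
$$Z|_M=0\quad\text{and}\quad\lambda_p(Z)\in\mathfrak a_p\ \text{ for all }p\in M.$$
Admissibility is preserved by partitions of unity, by diffeomorphisms preserving $\mathfrak F$ and $M$, and by averaging over compact groups of such diffeomorphisms.

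**Proposition 6.**

1. *An admissible field $Z$ is spectrally Euler, and $Z_s$ is an admissible weighted Euler field.*
2. *Let $h$ be a smooth map from a neighbourhood of $p\in M$ to $\mathbb R^l$, with $l\ge0$, such that $h|_M$ is a submersion. Near $p$ there is an admissible field $Z$ with $dh(Z)=0$.*

*Proof.* (1) The field $Z$ is spectrally Euler by Lemma 5, and it is split along $M$ because $\mathfrak a_p\subset\mathfrak s_p$. So $Z_s\in\mathfrak F$ by Lemma 4. Since $Z_s$ is split, Lemma 1 gives $\lambda_p(Z)_s=\lambda_p(Z_s)\in\mathfrak s_p$. This element lies in $\mathfrak a_p$ by Lemma 5.

(2) Choose $Y\in\mathfrak F^0_p$ with $\lambda_p(Y)\in\mathfrak a_p$. Choose $d=\dim F_p$ sections of $\mathfrak F$ whose values span $F_p$. For small $t\in\mathbb R^d$, let $\Phi_t$ be the composition of their flows for times $t_1,\dots,t_d$.

The map $t\mapsto\Phi_t(p)$ parametrises $M$ near $p$. Extend its inverse to a smooth map $\sigma$ on a neighbourhood of $p$ in $V$. The field $Y_t=(\Phi_t)_*Y$ vanishes at $\Phi_t(p)$, and its image under $\lambda_{\Phi_t(p)}$ lies in $\mathfrak a_{\Phi_t(p)}$. So $Z'=Y_\sigma$ is admissible by Lemma 2.

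Since $h|_M$ is a submersion, there are sections $X_i$ of $\mathfrak F$ near $p$ with $X_ih_j=\delta_{ij}$. Put $Z=Z'-\sum_i(Z'h_i)X_i$. Then $dh(Z)=0$. The functions $Z'h_i$ vanish on $M$, so $Z$ is still admissible. ∎

**Proof of Theorem B.** Assume 1, and let $p\in S$ and $d=\dim S$. Let $M$ be a small embedded piece of $S$ through $p$. By Proposition 6, $\mathfrak F$ contains a field $E=\sum w_ax_a\partial_{x_a}$ near $p$, in coordinates $(y,x)$ centred at $p$ with $M=\{x=0\}$.

For $v$ near $p$, the map $dy:F_v\to\mathbb R^d$ is onto. If $v\notin M$, its kernel contains $E(v)\ne0$. Therefore
$$\dim F_v>d\quad\text{for all }v\notin M\text{ near }p.\tag{2}$$
So $S$ coincides with $M$ near $p$, and $S$ is embedded.

Patch local admissible fields to an admissible field $Z$ along all of $S$. By Proposition 6, $Z_s$ lies in $\mathfrak F$. Theorem A then supplies the weighting and the embedding $\psi$ with $\psi_*\mathcal E=Z_s$.

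Conversely, assume 2. Write $\psi_*\mathcal E=\sum w_ax_a\partial_{x_a}$ in coordinates $(y,x)$ centred at $p\in S$. Choose $Y_i\in\mathfrak F_p$ with $Y_i(p)=\partial_{y_i}$. The field $Z=\psi_*\mathcal E+\sum y_iY_i$ is spectrally Euler along $\{p\}$, and it is split by Lemma 3. By Lemma 4, its semisimple part lies in $\mathfrak F$, which proves 1. ∎

## 4. Proof of Theorem C

The "if" direction follows from Theorem B. Assume from now on that $\mathfrak F$ is quasi-homogeneous everywhere.

### 4.1 The stratification

The set $\Omega_d$ is open because $\dim F_p$ is lower semicontinuous. Hence $V_d=\Omega_d\setminus\Omega_{d+1}$ is closed in $\Omega_d$. By (2), $V_d$ is a submanifold whose components are orbits. The closure of an orbit is invariant under the flows of $\mathfrak F$, so it is a union of orbits. This is the frontier condition.

We prove local finiteness at $p\in V_d$ by downward induction on $d$. The case $d=n$ is clear. Use the coordinates from the proof of (2). By flowing along $E$, every orbit that meets $\{|y|\le\epsilon,\ 0<|x|\le\epsilon\}$ also meets $\{|y|\le\epsilon,\ |x|=\epsilon\}$. This compact set lies in $\Omega_{d+1}$, so it meets only finitely many orbits. Part 1 follows.

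### 4.2 Two lemmas on tubes

**Lemma 7.** *Let $E\in\mathfrak F$ be a weighted Euler field along a closed submanifold $M\subset\Omega$. Every neighbourhood $O$ of $M$ contains a tube with vector field $E$.*

*Proof.* Let $\psi$ be the embedding given by Theorem A, and put $D=2\prod_aw_a$, a locally constant function on $M$. Patch the functions $\sum_ax_a^{D/w_a}$ on $\nu_W$ by a partition of unity on $M$. The result $P$ is homogeneous of degree $D$ and positive off the zero section.

Choose a neighbourhood $B\subset O\cap\operatorname{im}\psi$ of $M$ that is closed in $\Omega$. Choose a smooth function $\epsilon>0$ on $M$ with $\{P^{1/D}<\epsilon\}\subset\psi^{-1}(B)$. Transport this disc bundle and the function $\rho=P^{1/D}/\epsilon$ by $\psi$.

Condition (T1) is clear. For $r<1$, the set $\{\rho\le r\}$ is closed in $\operatorname{im}\psi$ and contained in $B$, which gives (T2). ∎

Write $\varphi^c_t$ for the flow of $E_c$ in $T_c$, and put $T_c(r)=\{\rho_c<r\}$.

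**Lemma 8.** *Suppose the tubes around $V_b$ and $V_c$, with $b\ne c$, satisfy $(*)$. Then $\varphi^c_t$ preserves $T_b\cap T_c$, $\rho_b$ and $E_b$. Moreover, on $T_b\cap T_c$:*

1. *if $b<c$, then $\pi_c$ takes values in $T_b$, and both $\varphi^c_t$ and $\pi_c$ preserve $\pi_b$ and $\rho_b$;*
2. *if $b>c$, then $\pi_b\circ\varphi^c_t=\varphi^c_t\circ\pi_b$.*

*Proof.* The $E_c$-trajectory of $v\in T_b\cap T_c$ lies in an orbit, and hence in $\Omega_b$. The set of times at which it lies in $\{\rho_b=\rho_b(v)\}$ is open by $(*)$ and closed by (T2). So the trajectory stays in this level set, and $(*)$ applies along all of it.

If $b<c$, then the limit $\pi_c(v)$ lies in $V_c\subset\Omega_b$, and hence in the same level set. This gives 1. The two flows commute, and passing to the limit along the flow of $E_b$ gives 2. ∎

### 4.3 The induction

Suppose that tubes satisfying $(*)$ have been constructed for all $c<d$. We construct a tube around $M=V_d$ in $\Omega=\Omega_d$, shrinking the earlier tubes. For $d=n$, take $T_n=V_n$, $E_n=0$ and $\rho_n=0$. So assume $d<n$. Below, $b$ and $c$ are less than $d$.

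Given $0<r<r'<1$, choose a smooth nondecreasing function $\eta:(0,1)\to(0,1)$ such that $\eta(s)\ge s$, $\eta$ is constant on $(0,r]$, and $\eta(s)=s$ on a neighbourhood of $[r',1)$. On $T_c\cap\Omega$ put
$$\tau_c=\log\frac{\eta(\rho_c)}{\rho_c},\qquad Q_c(v)=\varphi^c_{\tau_c(v)}(v).$$
By (T2), $Q_c$ extends by the identity to a smooth map $\Omega\to\Omega$. It preserves each orbit and $T_c(r')\cap\Omega$, and it is constant along $E_c$-trajectories in $T_c(r)$. By Lemma 8, it preserves $\rho_b$ and relates $E_b$ to itself for $b\ne c$.

For $Z\in\mathfrak F(O)$, with $O\subset\Omega$ open, put $Z_t=(\varphi^c_t)^*Z$. Define $A_cZ$ on $Q_c^{-1}(O)$ by
$$(A_cZ)(v)=Z_{\tau_c(v)}(v)$$
on $T_c$, and by $A_cZ=Z$ outside $T_c$. By Lemma 2, $A_cZ$ lies in $\mathfrak F$, and it is admissible along $M$ if $Z$ is. For any vector field $Y$, the chain rule gives
$$[Y,A_cZ]=\big([Y,Z_t]+(Y\tau_c)[E_c,Z_t]\big)\big|_{t=\tau_c}.\tag{3}$$

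**Step 1.** *There is an admissible field $Z$ along $M$ with $d\pi_c(Z)=0$ and $Z\rho_c=0$ on $T_c(1/2)$, for all $c$.* Here and below, relations are asserted wherever the fields are defined.

These conditions are pointwise linear, so by a partition of unity it suffices to work near a point $p\in M$. By (T2), $p$ has a neighbourhood that misses $T_b(1/2)$ whenever $p\notin T_b$. If no tube contains $p$, use Proposition 6 with $l=0$.

Otherwise, let $c$ be the largest index with $p\in T_c$, and put $h=(\pi_c,\rho_c)$. By Lemma 8, the maps $\pi_b,\rho_b$ of the other tubes containing $p$ factor through $\pi_c$ near $p$. So it suffices to arrange $dh(Z)=0$.

The map $d\pi_c$ sends $F_v$ onto $T_{\pi_c(v)}V_c$ for $v$ near $V_c$, by continuity. The flow of $E_c$ preserves $\mathfrak F$ and $\pi_c$, so this holds for all $v\in T_c$. In addition, $E_c(p)\in F_p$ is killed by $d\pi_c$ but not by $d\rho_c$. Hence $h|_M$ is a submersion at $p$, and Proposition 6 applies.

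**Step 2.** *We can also arrange $[E_c,Z]=0$ on $T_c(1/4)$, for all $c$.*

Apply $A_0,\dots,A_{d-1}$ in turn, with $(r,r')=(1/4,1/2)$. The flow $\varphi^c_t$ maps fibres of $(\pi_b,\rho_b)$ to fibres. For $b\ne c$ this is Lemma 8, and for $b=c$ it is clear. So each $A_c$ preserves the conditions of Step 1.

On $T_c(1/4)$ we have $E_c\tau_c=-1$, so (3) gives $[E_c,A_cZ]=0$ there. For $b\ne c$, we have $E_b\tau_c=0$, and $\varphi^c_t$ preserves $E_b$ and $\rho_b$. So (3) also shows that $A_c$ preserves the condition $[E_b,Z]=0$ on $T_b(1/4)$.

**Step 3.** *There is a tube $(T,E,\rho)$ around $M$, with $E$ admissible, such that for all $c$*
$$[E_c,E]=0,\quad d\pi_c(E)=0,\quad E\rho_c=0\qquad\text{on }T\cap T_c(1/5).\tag{4}$$

Put $E=Z_s$. By Proposition 6, it is an admissible weighted Euler field. By Lemma 1, it satisfies the three equations on an open set $G_c\supset M\cap T_c(1/4)$. The sets $(\Omega\cap\{\rho_c\le1/5\})\setminus G_c$ are closed in $\Omega$ and miss $M$. Remove them from the domain of $E$ and apply Lemma 7.

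**Step 4.** *We can also arrange $E_c\rho=0$ on $T\cap T_c(1/6)$, for all $c$.*

Take $(r,r')=(1/6,1/5)$, fix $c$, and put
$$T'=Q_c^{-1}(T),\qquad E'=A_cE,\qquad\rho'=\rho\circ Q_c.$$
We check that this is again a tube satisfying (4).

Near points outside $T_c(1/5)$ nothing changes. If $v\in T'\cap T_c(1/5)$, then $[E_c,E]=0$ near $Q_c(v)$. So near $v$, the field $E'$ is the pullback of $E$ by the single diffeomorphism $\varphi^c_{\tau_c(v)}$. Hence $E'$ is an admissible weighted Euler field along $M$, and (4) persists by Lemma 8.

Since $Q_c$ is smooth and preserves orbits, $\rho'$ has zero set $M$, locally has a smooth power, and satisfies (T2).

For $s<1/5$, the level sets $\Lambda_s=\Omega\cap\{\rho_c=s\}$ are closed in $\Omega$, and both $E$ and $E'$ are tangent to them. So each trajectory, together with any limit point in $M$, lies either in one $\Lambda_s$ or outside $T_c(1/5)$. The map $Q_c$ restricts to a diffeomorphism $\Lambda_s\to\Lambda_{\eta(s)}$ carrying the restrictions of $T',E',\rho',M$ to those of $T,E,\rho,M$. Thus (T1) and $E'\rho'=\rho'$ are inherited from the old tube.

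By the properties of $Q_c$, we have $E_c\rho'=0$ on $T_c(1/6)$. Any relation $E_b\rho=0$ already achieved on $T_b(1/6)$ persists. Performing this replacement for each $c$ in turn completes Step 4.

Finally, replace each $(T_c,\rho_c)$ by $(T_c(1/6),6\rho_c)$. All the relations $(*)$ now hold, and the induction is complete.

### 4.4 Group actions and unit weights

Suppose a compact Lie group preserves $\mathfrak F$ and the earlier tubes. Average $Z$ at the end of Step 1. In Lemma 7, average $P$ and choose $\epsilon$ invariant. The operations $Q_c$, $A_c$ and $Z\mapsto(Z_s,\psi)$ are natural, so on invariant neighbourhoods they yield an invariant tube.

If the chart at $p$ has all weights 1, then $\mathrm{id}\in\mathfrak s_p$. By Lemma 5, every admissible weighted Euler field along the orbit of $p$ has all weights 1. ∎

## 5. Proof of Corollary D

As in [Z], we combine the dilations of the tubes. Apply Theorem C to the symmetry sheaf of $X$. The set $X$ is a closed union of orbits.

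Choose a smooth function $\chi:[0,1]\to[0,1]$ with $\chi=0$ on $[0,1/3]$ and $\chi=1$ on $[2/3,1]$. With $\kappa^d$ the dilations of $T_d$, put
$$h^d_t(v)=\kappa^d_{1-t+t\chi(\rho_d(v))}(v)\quad(v\in T_d),\qquad h^d_t(v)=v\quad(v\notin T_d).$$
By (T2), $h^d$ is smooth on $[0,1]\times\Omega_d$. It moves each point within the closure of its orbit, so it preserves $X$.

Define $R_0=\mathrm{id}$, $H^d_t=R_d\circ h^d_t$ and $R_{d+1}=H^d_1$. For $c<d$, Lemma 8 shows that $h^{c+1},\dots,h^d$ preserve $T_c(1/3)$ and $\pi_c$. Also $h^c_1=\pi_c$ on $T_c(1/3)$. Therefore
$$H^d_t=R_c\circ\pi_c\quad\text{on }T_c(1/3).\tag{5}$$
The open sets $\Omega_d$ and $T_c(1/3)$, for $c<d$, cover $V$. So by induction on $d$, each $H^d$ is smooth on all of $[0,1]\times V$.

Reparametrise $H^0,\dots,H^n$ to be stationary near their endpoints, and concatenate them. This gives a smooth homotopy $H$ that starts at the identity and preserves $X$. Put
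$$U=\bigcup_dU_d,\qquad U_d=\{v\in T_d(1/3):\pi_d(v)\in X\}.$$
Since $X\cap V_d$ is a union of components of $V_d$, the set $U$ is an open neighbourhood of $X$. By (5) and the inclusion $U_n\subset X$, we have $H_1(U)\subset X$.

It remains to check that each $h^c_t$ preserves $U$. Let $v\in U_d$. If $c\ge d$, then $h^c_t$ preserves $\pi_d(v)$ and does not increase $\rho_d(v)$. If $c<d$, then $h^c_t(v)$ is $v$, or a point on the $E_c$-trajectory of $v$, or $\pi_c(v)$. By Lemma 8, that trajectory stays in $U_d$, and $\pi_c(v)=\pi_c(\pi_d(v))\in X$.

So $H$ restricts to $U$. It is equivariant when the tubes are invariant. ∎
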